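\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\ov}{\overline}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cht}{\widetilde{\mathrm{ch}}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Gh}{\widehat{G_0}}
\newcommand{\Kh}{\widehat{K_0}}
\newcommand{\adim}{\widehat{\dim}\,}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
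\DeclareMathOperator{\Sym}{Sym}

\title{An integral Lefschetz fixed point formula for singular arithmetic schemes, with optimal denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a relative fixed point formula of Lefschetz type in Arakelov geometry which needs no localization. It applies to singular $\mu_n$-equivariant arithmetic schemes with smooth generic fibres, and its local term is an intrinsic Hilbert series. With coefficients in $\Z[\zeta_n]$, the only denominator for a scheme of arithmetic dimension $d$ is $\prod_{p\mid n}(1-\zeta_p)^d$. We show that this is best possible for all $n$ and $d$. Tensoring with $\Q$ gives back the formula of S.~Tang.

\medskip\noindent
Mathematics Subject Classification: 14C40, 14G40, 14L30, 58J52

\noindent
Keywords and Phrases: fixed point formula, integrality, singular arithmetic scheme, Arakelov geometry
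\end{abstract}

\section{Introduction}

This article determines the exact denominators of the Lefschetz fixed point formula in Arakelov geometry, for schemes which may be singular. We start with a short account of what is known.

For a tame automorphism of finite order of a smooth projective variety, P.~Donovan \cite{Do} computed the trace on coherent cohomology from the fixed points. P.~Baum, W.~Fulton and G.~Quart \cite{BFQ} allowed singularities. R.~W.~Thomason \cite{Th} passed to actions of diagonalisable group schemes and deduced the formula from a concentration theorem; see also the recent work of R.~Fu and S.~Tang \cite{FT}. For the group scheme $\mu_n$, the groups involved are modules over $R=\Z[T]/(1-T^n)$. The formulae hold after a localization which inverts $1-T^k$ for $0<k<n$, and hence inverts $n$.

In Arakelov geometry, K.~K\"ohler and D.~R\"ossler \cite{KR} proved such a formula for regular schemes. Tang extended it to the relative case \cite{T1} and to higher arithmetic $K$-groups \cite{T3}. In \cite[Theorem 6.1]{T} he treated singular schemes, and so settled a conjecture of V.~Maillot and R\"ossler \cite{MR}. There $f:X\to Y$ is an equivariant morphism of arithmetic schemes with smooth generic fibres, $f$ is smooth over $\C$, and the action on $Y$ is trivial. Assuming that $f$ factors through a closed immersion into a regular scheme $Z$, Tang expresses the direct image of a hermitian sheaf $\ov\eta$ by the sheaves $\Tor_k^{\cO_Z}(\eta,\cO_{Z_{\mu_n}})$. His equality holds in the localization $\Gh(Y,\mu_n)_\rho$ at the ideal $\rho$ generated by the cyclotomic polynomial $\Phi_n$.

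Let $\zeta$ be a primitive $n$-th root of unity. Since $R_\rho=\Q(\zeta)$, this localization destroys all torsion, for instance the class groups of number fields. Even for $Y=\Spec\Q$ there is a loss. The logarithm of the equivariant Quillen norm of a rational generator is defined modulo $\Z[\zeta]\log|\Q^\times|$, and the formula computes it only modulo $\Q(\zeta)\log|\Q^\times|$.

To state our result, put
\[
\Lambda=R/(\Phi_n)=\Z[\zeta],\qquad
\theta=\prod_{p\mid n}(1-T^{n/p}),\qquad
\delta=\prod_{p\mid n}(1-\zeta^{n/p}),
\]
where $p$ runs over primes, and put $\adim X=\max(\dim X,\dim X(\C)+1)$. If $X$ is flat and projective over $\Z$, this is its Krull dimension. For $d\ge\adim X$ we define a class $L_d(\ov\eta)\in\Gh(X_{\mu_n},\mu_n)$. It is the value at $t=1$ of a numerator of the Hilbert series of $\ov\eta$ along $X_{\mu_n}$, and it involves no ambient scheme $Z$. Our main theorem (Theorem~\ref{main}) is the equality
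\begin{equation}\label{eq:main}
\theta^d f_*(\ov\eta)={f_{\mu_n}}_*\big(L_d(\ov\eta)\big)-\delta^d\int_{X_g/Y}\Td_g(Tf)\ch_g(\eta)R_g(N_{X/X_g}).
\end{equation}
\emph{It holds in $\Gh(Y,\mu_n)\otimes_R\Lambda$ if $d\ge\adim X$, and in $\Gh(Y,\mu_n)$ itself if $d>\adim X$.} When $Z$ is given, we deduce an integral version of Tang's formula, which implies his theorem (Theorem~\ref{envelope}). In both groups, the multiplier we obtain generates the ideal of all multipliers which work in a given dimension (Theorem~\ref{optimal}).

For example, take a smooth projective variety of dimension $m$ over $\Q$ with an involution without fixed points. The localized formula says that some power of the equivariant Quillen norm of a rational generator is rational. By \eqref{eq:main} the $2^{m+1}$-th power is rational, and no smaller exponent works for all such varieties.

The closest integral result known to us is due to R\"ossler \cite{Ro}. It is an algebraic fixed point formula for the determinant of cohomology, for an involution over a base where $2$ is invertible, with an explicit power of $2$ as denominator. For the Grothendieck--Riemann--Roch theorem, denominators were cleared by G.~Pappas \cite{Pa}. The description of a local term by a Hilbert series goes back to \cite[\S3]{BFQ}.

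Our proof cuts a Rees module by $d$ general sections for each prime dividing $n$. The resulting Koszul complexes are exact away from finitely many closed points. The main difficulty is to show that their Bott--Chern classes vanish exactly, and not only modulo rational multiples of regulators. We reduce this to a universal situation over $\Z$, in the spirit of the use of Grassmannians by H.~Gillet and C.~Soul\'e \cite{GS2}. The analytic inputs are the immersion formula of J.-M.~Bismut and X.~Ma \cite{BM} and Tang's concentration formula \cite{T2}. We keep Tang's assumptions of generic smoothness and of a trivial action on $Y$.

Section 2 collects the differential-geometric facts that we use. Section 3 proves the vanishing theorem for Koszul complexes, and Section 4 deduces an integral concentration theorem. Section 5 contains the fixed point formula, its optimality, and an application to automorphisms of finite order at the primes dividing the order.

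\section{Differential-geometric preliminaries}

\subsection{Equivariant arithmetic Grothendieck groups}

We fix $n\ge2$ and follow the conventions of \cite[Sections 2 and 4]{T}, with empty wave front sets. An \emph{arithmetic scheme} is a finite-dimensional scheme $X$ over an arithmetic ring $D$, with a $\mu_n$-projective action and a smooth generic fibre. We write $\iota:X_{\mu_n}\to X$ for the fixed point scheme, $g$ for the automorphism of $X(\C)$ given by $\zeta$, $X_g=X_{\mu_n}(\C)$, and $N=N_{X/X_g}$. A \emph{hermitian sheaf} is an equivariant coherent sheaf which is locally free on $X(\C)$ and has a metric invariant under $g$ and $F_\infty$.

The space $\widetilde A(X_g)$ consists of sums of smooth complex forms $\alpha$ of type $(a,a)$, modulo the images of $\partial$ and $\ov\partial$. In the arithmetic case we require $F_\infty^*\alpha=(-1)^a\alpha$. The Bott--Chern class of a bounded exact complex $\ov C$ of hermitian bundles is normalized by $\ddc\cht_g(\ov C)=\sum(-1)^i\ch_g(\ov C_i)$.

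The group $\Gh(X,\mu_n)$ is generated by hermitian sheaves and $\widetilde A(X_g)$, with the relations $\sum(-1)^i\ov C_i=\cht_g(\ov C)$ for short exact sequences. Vector bundles give in the same way a ring $\Kh(X,\mu_n)$. It acts on $\Gh(X,\mu_n)$, and the two agree if $X$ is regular. We put $\ch_g(\alpha)=\ddc\alpha$. The element $T\in R$ acts as the structure sheaf placed in weight one, hence as $\zeta$ on forms.

\subsection{Metrized coherent sheaves}

In this subsection and in Section 3, $M$ is either a smooth quasi-projective complex variety with a $\mu_n$-action, or an arithmetic scheme. In the second case we allow $M$ to be only quasi-projective, with an equivariant ample sheaf. We fix an invariant metric on $N=N_{M/M_g}$.

A \emph{metric structure} on an equivariant coherent sheaf $\mathcal G$ is given by a finite resolution $\ov\xi$ by hermitian sheaves and a class $\alpha\in\widetilde A(M_g)$. If $\xi'\to\xi$ is a morphism of resolutions with cone $\ov C$, we identify $(\ov\xi,\alpha)$ with $(\ov\xi{}',\alpha+\cht_g(\ov C))$. The metric structures on $\mathcal G$ form a torsor under $\widetilde A(M_g)$. A structure has a form $\ch_g(\ov{\mathcal G})=\sum(-1)^i\ch_g(\ov\xi_i)+\ddc\alpha$. In the arithmetic case it also has a class $[\ov{\mathcal G}]=\sum(-1)^i\ov\xi_i+\alpha$ in $\Gh(M,\mu_n)$.

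Let $\ov C$ be a bounded complex of sheaves with metric structures, exact over $\C$. Represent the structures over $\C$ by pairs $(\ov\xi_{i,\cdot},\alpha_i)$ whose resolutions form an exact complex, and put
\[
\cht_g(\ov C)=\sum_k(-1)^k\cht_g(\ov\xi_{\cdot,k})+\sum_i(-1)^i\alpha_i .
\]
This class is well defined. For the trivial group this is the theory of \cite[Section 2]{BL} and \cite{BFL}; the equivariant case follows by restricting the resolutions to $M_g$ and splitting them into eigenbundles. The class satisfies $\ddc\cht_g(\ov C)=\sum(-1)^i\ch_g(\ov C_i)$. It is compatible with tensor products by hermitian bundles and with Tor-independent pull-backs. In the arithmetic case, splitting $C$ into short exact sequences gives
\begin{equation}\label{eq:euler}
\sum(-1)^i[\ov C_i]=\sum(-1)^i[H_i(C)]+\cht_g(\ov C).
\end{equation}

Let $\ov E$ be a hermitian sheaf on $M_{\mu_n}$ and let $\ov\xi$ resolve $\iota_*E$. The complex $\xi|_{M_g}$ has the hermitian homology bundles $\wedge^i\ov N^\vee\otimes\ov E$. Splitting it into short exact sequences yields a Bott--Chern class $\tau(\ov\xi)$ with
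\[
\ddc\tau(\ov\xi)=\ch_g(\ov E)\Td_g^{-1}(\ov N)-\sum(-1)^i\ch_g(\ov\xi_i).
\]
For $\alpha\in\widetilde A(M_g)$, we write $\iota_*(\ov E+\alpha)$ for the sheaf $\iota_*E$ with the structure $(\ov\xi,\tau(\ov\xi)+\alpha\Td_g^{-1}(\ov N))$. By the additivity of Bott--Chern classes, as in \cite[Lemma 3.12]{T}, it does not depend on $\ov\xi$. It is compatible with tensor products by hermitian bundles.

If $M$ is projective and $\ov\xi$ satisfies Bismut's assumption (A), then $\tau(\ov\xi)$ is the class of Bismut's singular current $T_g(\ov\xi)$. This is the concentration formula in the last section of \cite{T2}. Thus $\iota_*$ induces the $R$-linear embedding morphism $\Gh(M_{\mu_n},\mu_n)\to\Gh(M,\mu_n)$ of \cite[Definition 5.1]{T}.

\subsection{Bismut--Ma's immersion formula}\label{sec:BM}

Let $f:X\to Y$ be an equivariant morphism of arithmetic schemes which is smooth over $\C$, and suppose that the action on $Y$ is trivial. Fix an invariant K\"ahler metric on $X(\C)$; it induces metrics on $X_g$ and $N$. The push-forward $f_*$ is $R$-linear. It sends an $f$-acyclic hermitian sheaf to its direct image with the $L^2$-metric, minus the equivariant analytic torsion form. It sends a form $\alpha$ to $\int_{X_g/Y}\Td_g(\ov{Tf})\alpha$; see \cite[Definition 4.7]{T}.

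The next lemma appears, for regular schemes, in the proof of \cite[Theorem 6.1]{T}. We recall the argument to show that it needs neither regularity nor localization.

\begin{lem}\label{immersion}
For $y\in\Gh(X_{\mu_n},\mu_n)$ we have, in $\Gh(Y,\mu_n)$,
\[
f_*\iota_*(y)={f_{\mu_n}}_*(y)-\int_{X_g/Y}\Td(Tf_g)\ch_g(y)R_g(N).
\]
\end{lem}

\begin{proof}
The sequence $0\to\ov{Tf_g}\to\ov{Tf}|_{X_g}\to\ov N\to0$ splits orthogonally. This gives the formula when $y$ is a form. Let $y=\ov E$, and let $\ov\xi$ be a resolution of $\iota_*E$ satisfying assumption (A). If $E$ and the $\xi_i$ are acyclic, the immersion formula (\cite[Theorems 0.1 and 0.2]{BM}, restated in \cite[Theorem 2.20]{T}) says that
\[
{f_{\mu_n}}_*\ov E-\sum(-1)^if_*\ov\xi_i=f_*(T_g(\ov\xi))+\int_{X_g/Y}\Td(Tf_g)\ch_g(E)R_g(N).
\]
This is the assertion. In general, take an ample equivariant sheaf $\cL$ generated by invariant sections. The Koszul complex of their $k$-th powers expresses $\ov E$ as an integral combination of a form and of the sheaves $\ov E\otimes\ov\cL^{ki}$ with $i\ge1$. For large $k$, these sheaves and their resolutions $\xi\otimes\cL^{ki}$ are acyclic.
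\end{proof}

\section{A vanishing theorem for Koszul complexes}

\subsection{The statement}

Let $q:M\to Q=M/\mu_n$ be the quotient, which is a finite morphism. Write $q_*\cO_M=\bigoplus_{k\in\Z/n}\cA_k$, so that $\cA_0=\cO_Q$. We identify equivariant sheaves with graded modules over this algebra. For $0<k<n$ put
\[
w_k=n+k .
\]
Let $I_j$ be the ideal generated by the products $\cA_{k_1}\cdots\cA_{k_s}$ with $0<k_i<n$ and $\sum w_{k_i}\ge j$. Then $I_j=\cO_M$ for $j\le0$, the ideal $I=I_1$ defines $M_{\mu_n}$, and
\begin{equation}\label{eq:rec}
I_j=\sum_{0<k<n}\cA_kI_{j-w_k}\qquad(j>0).
\end{equation}

Suppose for the rest of this section that $M$ is regular. Then $M_{\mu_n}$ is regular \cite[Proposition 3.1]{Th}, and its conormal bundle is $N^\vee=\bigoplus_{0<k<n}N_k^\vee$. Give $N_k^\vee$ the degree $w_k$, and let $S_j$ be the part of degree $j$ of $\Sym N^\vee$.

\begin{lem}\label{graded}
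Let $x_1,\dots,x_r$ be homogeneous local lifts of a homogeneous basis of $N^\vee$. Then $I_j$ is generated by the monomials of degree at least $j$ in the $x_i$, and $I_j/I_{j+1}\cong S_j$ canonically.
\end{lem}

\begin{proof}
We have $\cA_k\subset I^2+\sum\cA_0x_i$, where the sum is over the $x_i$ of weight $k$. A product of two of the $x_i$ has degree greater than $2n$, while $w_k<2n$. This proves the first assertion. It also shows that $\cA_k\to I_{w_k}/I_{w_k+1}$ factors through $N_k^\vee$. The resulting surjection $S_j\to I_j/I_{j+1}$ is injective because the $x_i$ form a regular sequence.
\end{proof}

We give $S_j$ the metric induced by the tensor powers of $\ov N^\vee$, and put
\[
\lambda(t)=\prod_{0<k<n}\ \sum_i(-1)^i\wedge^i\ov N_k^\vee\,t^{iw_k}.
\]
For $j>0$, the part of degree $j$ of the Koszul complex $\wedge^\bullet\ov N^\vee\otimes\Sym\ov N^\vee$ is exact. Let $\sigma_j$ be its Bott--Chern class. Define $\beta_j\in\widetilde A(M_g)$ and $\widehat S_j$ by
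\begin{equation}\label{eq:beta}
\sum_{j\ge0}\beta_jt^j=-\ch_g(\lambda(t))^{-1}\sum_{j>0}\sigma_jt^j,\qquad
\widehat S_j=\ov S_j+\beta_j .
\end{equation}
By construction $\sum\widehat S_jt^j=\lambda(t)^{-1}$. This identity holds after applying $\ch_g$, and in the arithmetic case it holds in $\Kh(M_{\mu_n},\mu_n)[[t]]$. Finally, we define metric structures $\ov I_j$ inductively. We start with $\ov I_0=\ov\cO_M$ and require
\begin{equation}\label{eq:step}
\cht_g\big(0\to\ov I_{j+1}\to\ov I_j\to\iota_*\widehat S_j\to0\big)=0 .
\end{equation}

For a prime $p\mid n$, let $K_p$ be the least positive integer which is congruent to $n/p$ modulo $n$ and divisible by every $w_k$ with $v_p(w_k)<v_p(n)$. It exists, because the least common multiple of $n/p$ and these $w_k$ is $n/p$ times an integer prime to $p$. Since $n\nmid w_k$, \emph{every $w_k$ divides some $K_p$}.

\begin{defn}\label{system}
A \emph{Koszul system of order $d$} is a family $(k_\nu,\ov\cL_\nu,s_\nu)$ indexed by the pairs $\nu=(p,i)$ with $p\mid n$ and $1\le i\le d$. Here $k_\nu$ is a positive multiple of $K_p$, $\ov\cL_\nu$ is an equivariant hermitian line bundle of weight $k_\nu$ along $M_{\mu_n}$, and $s_\nu:\cL_\nu\to I_{k_\nu}$ is an equivariant map. The system is \emph{non-degenerate} if the initial forms $\cL_\nu|_{M_{\mu_n}}\to S_{k_\nu}$ have no common zero on the total space of $N$ outside the zero section.
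\end{defn}

Let $\ov C^j$ be the part of degree $j$ of the Koszul complex of the $s_\nu$ over the Rees algebra $\bigoplus_{j\ge0}I_j$. For large $j$ its terms are
\[
\ov C^j_i=\bigoplus_{|\Sigma|=i}\ov\cL_\Sigma\otimes\ov I_{j-k_\Sigma},\qquad
\ov\cL_\Sigma=\bigotimes_{\nu\in\Sigma}\ov\cL_\nu,\quad k_\Sigma=\sum_{\nu\in\Sigma}k_\nu .
\]
The complex $\gr^jC=C^j/C^{j+1}$ lives on $M_{\mu_n}$. We metrize its terms by $\ov\cL_\Sigma\otimes\widehat S_{j-k_\Sigma}$.

For a non-degenerate system these complexes are exact near $M_{\mu_n}$ for $j\gg0$. Indeed, $I_j=\sum s_\nu I_{j-k_\nu}+I_{j+1}$ for all large $j$, and $I_{j+2n}\subset I\cdot I_j$. By Nakayama's lemma, $I_j=\sum s_\nu I_{j-k_\nu}$ on an invariant neighbourhood of $M_{\mu_n}$ for $2n$ consecutive large values of $j$. By \eqref{eq:rec} this holds there for all larger $j$. The Koszul homology is finitely generated over the Rees algebra modulo the $s_\nu$, so it vanishes in large degree. Thus we have classes
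\[
c_j=\cht_g(\ov C^j),\qquad \kappa_j=\cht_g(\gr^j\ov C)\qquad(j\gg0)
\]
in $\widetilde A(M_g)$.

These classes commute with pull-back by an equivariant morphism $M'\to M$ of complex varieties, provided that $M'_g$ is the inverse image of $M_g$ and that the morphism induces an isometry of normal bundles. In that case the regular sequence of Lemma~\ref{graded} pulls back to a sequence of the same kind. So $I_j$ and $\iota_*S_j$ pull back to their analogues, with no higher $\Tor$.

\begin{thm}[Vanishing theorem]\label{vanishing}
Let $M$ be a smooth projective complex variety with a $\mu_n$-action, and let $d>\dim M$. For every non-degenerate Koszul system of order $d$ on $M$, we have $c_j=\kappa_j=0$ for $j\gg0$.
\end{thm}

\subsection{The universal case}

Consider the power series
\[
u(t)=\lambda(t)^{-1}\prod_\nu(1-\ov\cL_\nu t^{k_\nu}),\qquad
v(t)=\frac{\lambda(t)-t\lambda(1)}{1-t}\,u(t).
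\]
The fraction in $v(t)$ is a polynomial.

\begin{lem}\label{series}
Take a non-degenerate system and $j\gg0$. Then $\ddc\kappa_j$ and $\ddc c_j$ are the coefficients of $t^j$ in $\ch_g(u(t))$ and $\ch_g(v(t))$. In the arithmetic case, the images of $\kappa_j$ and $c_j$ in $\Kh(M_{\mu_n},\mu_n)$ are the coefficients of $t^j$ in $u(t)$ and $v(t)$.
\end{lem}

\begin{proof}
In the arithmetic case we use locally free resolutions. The definition of $\tau$ gives $\iota^*[\iota_*\widehat S_j]=\lambda(1)\widehat S_j$. So \eqref{eq:step} implies
\[
(1-t)\sum_{j\ge0}\iota^*[\ov I_j]t^j=1-t\lambda(1)\lambda(t)^{-1}.
\]
Now apply \eqref{eq:euler} to $\ov C^j$ and $\gr^j\ov C$. The same computation with the forms $\ch_g$ proves the first assertion.
\end{proof}

\begin{lem}\label{poles}
Let $b_1,\dots,b_r\in\{w_1,\dots,w_{n-1}\}$, and let the $k_\nu$ be as in Definition~\ref{system}. Expand
\[
\prod_\nu(1-e^{y_\nu}t^{k_\nu})\prod_{i=1}^r(1-e^{x_i}t^{b_i})^{-1}
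\]
as a power series in the $x_i$ and $y_\nu$ over $\Q(t)$. The coefficients of the monomials of degree at most $d-r$ are polynomials in $t$.
\end{lem}

\begin{proof}
A finite pole $t_0$ satisfies $t_0^{b_i}=1$ for some $i$. Then $t_0^{K_p}=1$ for some $p$, so $t_0^{k_\nu}=1$ for at least $d$ indices $\nu$. Hence the part of degree $a$ of the first product vanishes at $t_0$ to order at least $d-a$. The part of degree $a'$ of the second product has a pole of order at most $r+a'$. So there is no pole if $a+a'\le d-r$.
\end{proof}

We shall use the lemma with $\zeta t$ in place of $t$, where the $x_i$ are the Chern roots of the $N_k^\vee$ and $y_\nu=c_1(\cL_\nu)$.

Let $B_0$ be a product of Grassmannians over $\Z$, with the trivial action. Choose integers $k_\nu$ as in Definition~\ref{system}, hermitian line bundles $\ov\cL_\nu$ of weight $k_\nu$ on $B_0$, and a hermitian bundle $\ov{\mathcal N}$ of rank $r$ on $B_0$ with no part of weight zero. Let $B$ be the total space of
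\[
\bigoplus_\nu\mathcal Hom\big(\cL_\nu,(\Sym\mathcal N^\vee)_{k_\nu}\big).
\]
Let $U\subset B$ be the set where the tautological polynomials have no common zero except the origin. It is open, since weighted projective spaces are proper. The total space $\mathcal N_U$ of $\mathcal N$ over $U$ has fixed point scheme $U$, and it carries a tautological non-degenerate Koszul system of order $d$.

\begin{prop}\label{universal}
For the tautological system and $j\gg0$, the components of type $(a,a)$ of $c_j$ and $\kappa_j$ vanish for $a<d-r$.
\end{prop}

\begin{proof}
We first show that $B\setminus U$ has codimension greater than $d-r$. Work in a geometric fibre of $B\to B_0$. A non-zero vector of $\mathcal N$ has a non-zero coordinate whose degree divides some $K_p$. Vanishing at this vector therefore imposes at least $d$ independent linear conditions on $(s_\nu)$. The vector varies in dimension $r$, and the common zeros of $(s_\nu)$ are stable under the weighted action of $\mathbb G_m$. So the codimension is at least $d-r+1$.

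By \cite[Theorem 3.3.5]{GS1} there is an exact sequence
\[
\mathrm{CH}^{a,a-1}(U)\to\widetilde A^{a-1,a-1}(U_\R)\to\widehat{\mathrm{CH}}{}^a(U),
\]
whose middle term consists of real forms. The first group is a homology group of the Gersten complex, and it involves only points of codimension at most $a$. For $a\le d-r$ it is therefore equal to $\mathrm{CH}^{a,a-1}(B)$. This is a torsion group. Indeed, homotopy invariance and the localization sequences of the Schubert cells reduce the claim to $\Spec\Z$, where it holds because $\Z^\times$ and the groups $\mathbb F_\ell^\times$ are finite. Hence the second arrow is injective for $a\le d-r$.

Let $\mathcal C$ be the push-out of the two maps
\[
\widehat{\mathrm{CH}}{}^*(U)\otimes\Q(\zeta)\longleftarrow\widetilde A(U_\R)\otimes_\Q\Q(\zeta)\longrightarrow\widetilde A(U_\R)\otimes_\R\C .
\]
It is a graded ring, in which a form of type $(a-1,a-1)$ has degree $a$. Push-outs preserve injections, so complex forms still inject into $\mathcal C$ in degrees at most $d-r$. The arithmetic Chern character is a ring homomorphism which is the identity on forms and is compatible with exterior powers \cite[Section 7]{GS2}. It gives a ring homomorphism
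\[
\Kh(U,\mu_n)\to\mathcal C,\qquad \ov E\mapsto\sum_k\zeta^k\,\widehat{\ch}(\ov E_k),\qquad \alpha\mapsto\alpha .
\]
By Lemma~\ref{poles}, the images of $u(t)$ and $v(t)$ are polynomials in $t$ in degrees at most $d-r$. The proposition now follows from Lemma~\ref{series}.
\end{proof}

\subsection{Deformation to the normal cone}

\begin{proof}[Proof of Theorem~\ref{vanishing}]
Let $V$ be a connected component of $M_g$, of dimension $m$ and codimension $r$. Then $m<d-r$. We remove the other components of $M_g$ from $M$.

Since $V$ is projective, the bundles $N_k^\vee$ and $\cL_\nu|_V$ are globally generated after a twist by a very ample sheaf. So they are the pull-backs of bundles on some $B_0$ as above, by a morphism $V\to B_0(\C)$. The initial forms of the $s_\nu$ lift this morphism to $V\to U(\C)$. These forms make a Koszul system on the total space $N$, which is the pull-back of the tautological system. If we use the pulled-back metrics, its classes vanish for $j\gg0$ by Proposition~\ref{universal}.

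Now let $W\to\PP^1$ be obtained by gluing
\[
\Spec_M\bigoplus_{j\in\Z}I_jz^{-j}
\quad\text{and}\quad M\times(\PP^1\setminus\{0\}),
\]
where $\mu_n$ acts trivially on the coordinate $z$. The variety $W$ is quasi-projective and flat over $\PP^1$. Its fibre at $0$ is $N$ by Lemma~\ref{graded}, and its other fibres are $M$. So $W$ is smooth. Its fixed locus is $V\times\PP^1$, defined locally by the functions $z^{-\deg x_i}x_i$.

The maps $z^{-k_\nu}s_\nu$, defined on the bundles $\cL_\nu\boxtimes\cO(k_\nu\cdot[0])$, form a Koszul system on $W$. Its restriction at $z=0$ is the system of initial forms, and its restriction to any other fibre is isomorphic to the given system. Hence it is non-degenerate. Choose invariant metrics on its line bundles and on the normal bundle of $V\times\PP^1$ which are the given ones at $z=1$ and the pulled-back ones at $z=0$.

Let $c$ be one of the classes $c_j,\kappa_j$ of this system, with $j\gg0$. Since $\dim(V\times\PP^1)\le d-r$, Lemmas~\ref{series} and~\ref{poles} give $\ddc c=0$. By the Poincar\'e--Lelong formula,
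\[
c|_{z=1}-c|_{z=0}=\int_{\PP^1}\log\Big|\frac{z-1}{z}\Big|^2\ddc c=0
\]
in $\widetilde A(V)$. We have seen that $c|_{z=0}=0$, so the theorem follows.
\end{proof}

\section{Integral arithmetic concentration theorem}

Let $X$ be an arithmetic scheme, possibly singular, with an invariant metric on $N$. Let $\ov\eta$ be a hermitian sheaf on $X$. The sheaf $\gr_j\eta=I_j\eta/I_{j+1}\eta$ on $X_{\mu_n}$ restricts to $S_j\otimes\eta$ on $X_g$, so it is a hermitian sheaf.

\begin{defn}
With the classes $\beta_j$ of \eqref{eq:beta}, the \emph{arithmetic Hilbert series} of $\ov\eta$ is
\[
H(\ov\eta,t)=\sum_{j\ge0}\big(\ov{\gr_j\eta}+\ch_g(\ov\eta)\beta_j\big)t^j\in\Gh(X_{\mu_n},\mu_n)[[t]].
\]
We also put $\Theta(t)=\prod_{p\mid n}\big(1-(Tt)^{K_p}\big)$, so that $\Theta(1)=\theta$.
\end{defn}

We regard $X_{\mu_n}$ as a closed subscheme of $Q=X/\mu_n$. Call an equivariant coherent sheaf on $X$ \emph{negligible} if it is supported over one closed point of $Q$ which lies neither on $X_{\mu_n}$ nor on the generic fibre.

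\begin{thm}\label{concentration}
Let $d\ge\adim X$.

(i). The series $\Theta(t)^dH(\ov\eta,t)$ is a polynomial. We denote its value at $t=1$ by $L_d(\ov\eta)\in\Gh(X_{\mu_n},\mu_n)$.

(ii). The element $\theta^d\ov\eta-\iota_*L_d(\ov\eta)$ of $\Gh(X,\mu_n)$ is an integral combination of negligible sheaves.

(iii). If $d>\adim X$, then $\theta^d\ov\eta=\iota_*L_d(\ov\eta)$.
\end{thm}

We first construct suitable sections. Let $\cB=\bigoplus\cB_jt^j$ be the graded $\cO_Q$-subalgebra of $(q_*\cO_X)[t]$ generated by the $\cA_kt^{w_k}$ for $0<k<n$. Thus $\cB_j$ lies in the part of weight $j$ of $I_j$. Put $P=\Proj\cB$.

\begin{lem}\label{sections}
Let $d\ge\adim X$. For each $\nu=(p,i)$ with $p\mid n$ and $1\le i\le d$, one can choose an invertible sheaf $A_\nu$ on $Q$, a positive multiple $k_\nu$ of $K_p$, and sections
\[
s_\nu\in\Gamma(Q,\cB_{k_\nu}\otimes A_\nu),\qquad s'_\nu\in\Gamma(Q,\cB_{k_\nu+K_p}\otimes A_\nu)
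\]
with the following property. The common zeros of the products $s_\nu s'_\nu$ in $P$ are finitely many closed points, none of which lies over $X_{\mu_n}$ or on the generic fibre.
\end{lem}

\begin{proof}
For sufficiently divisible $a$, the sheaf $\cB_a$ is an ideal of $\cO_Q$ with zero set $X_{\mu_n}$, and $P$ is its blow-up. So $\dim P\le d$. The exceptional divisor $E$ and the generic fibre $P_0$ have dimension at most $d-1$. Let $\Omega_p\subset P$ be the complement of the zero set of $\cB_{K_p}$. These open sets cover $P$, since every $w_k$ divides some $K_p$.

Given finitely many points of $\Omega_p$, we can find a pair $s,s'$ of the required shape which vanishes at none of them. To see this, choose a section $h$ of an ample sheaf on $Q$ which does not vanish at their images. The points give homogeneous primes $\mathfrak p_l$ in the ring generated by $\cB_0$ and $\cB_{K_p}$ over the affine set $Q_h$. Grade this ring so that $\cB_{K_p}$ has degree one, and keep only the maximal members of the set of the $\mathfrak p_l$. Choose $b_l\notin\mathfrak p_l$ of degree one, and a homogeneous $a_l\notin\mathfrak p_l$ which lies in all the other primes. For large $e$, the element $\sum a_lb_l^{e-\deg a_l}$ avoids every $\mathfrak p_l$. Take two consecutive values of $e$, and multiply both elements by the same large power of $h$.

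Now fix $p$, and choose the pairs for $i=1,\dots,d$ in turn. Let $\Gamma$ be the common zero set in $\Omega_p$ of the products already chosen. We require the next pair to avoid the generic points of $\Gamma$, $\Gamma\cap E$ and $\Gamma\cap P_0$. Each of these sets, if non-empty, drops in dimension at every step. After $d$ steps, $\Gamma$ has dimension at most zero and meets neither $E$ nor $P_0$. Since the $\Omega_p$ cover $P$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{concentration}]
Let $\ov\cL_\nu$ be $q^*A_\nu^{-1}\otimes T^{k_\nu}$ with any invariant metric. For each $\nu$, select one of the two triples
\[
(k_\nu,\ov\cL_\nu,s_\nu),\qquad(k_\nu+K_p,\ov\cL_\nu\otimes T^{K_p},s'_\nu).
\]
For such a selection, let $\Pi(t)$ be the product of the corresponding factors $1-\ov\cL_\nu t^{k_\nu}$ or $1-\ov\cL_\nu t^{k_\nu}(Tt)^{K_p}$. Let $C^j(\eta)$ be the part of degree $j$ of the Koszul complex of the selected sections on the module $\bigoplus_{j\ge0}I_j\eta$.

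By \eqref{eq:rec}, this module is finitely generated over $\cB$. So the Koszul homology is finitely generated over $\cB$ modulo the selected sections. By Lemma~\ref{sections}, for $j\gg0$ the homology of $C^j(\eta)$ is a finite sum of negligible sheaves. In particular $C^j(\eta)$ is exact on the generic fibre and near $X_{\mu_n}$, and $C^j(\eta)/C^{j+1}(\eta)$ is exact. The case $\eta=\cO_X$ shows that the selected system on $X(\C)$ is non-degenerate.

Give $I_j\eta$ the metric structure which is $\ov I_j\otimes\ov\eta$ over $\C$, and put $G(t)=\sum_{j\ge0}[\ov{I_j\eta}]t^j$. By \eqref{eq:step},
\begin{equation}\label{eq:G}
(1-t)G(t)=\ov\eta-t\,\iota_*H(\ov\eta,t).
\end{equation}
The Bott--Chern classes of $C^j(\eta)$ and of $C^j(\eta)/C^{j+1}(\eta)$ are $\ch_g(\ov\eta)c_j$ and $\ch_g(\ov\eta)\kappa_j$. They vanish for $j\gg0$ by Theorem~\ref{vanishing}. Let $\mathcal Z\subset\Gh(X,\mu_n)$ be the subgroup generated by negligible sheaves; it is stable under multiplication by hermitian line bundles. By \eqref{eq:euler}, the series $\Pi(t)H(\ov\eta,t)$ is a polynomial, and almost all coefficients of $\Pi(t)G(t)$ lie in $\mathcal Z$.

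Next, we have the identity
\[
\Theta(t)^d\prod_\nu\ov\cL_\nu t^{k_\nu}
=\prod_\nu\Big[\big(1-\ov\cL_\nu t^{k_\nu}(Tt)^{K_p}\big)-\big(1-\ov\cL_\nu t^{k_\nu}\big)\Big].
\]
Its right side is a signed sum of the polynomials $\Pi(t)$ over all selections. Hence the two properties just proved also hold with $\Theta(t)^d$ in place of $\Pi(t)$. The first one is (i).

By (i) and \eqref{eq:G}, the series $\Theta(t)^dG(t)$ is a polynomial divided by $1-t$. So almost all its coefficients are equal to the value of that polynomial at $1$, which is $\theta^d\ov\eta-\iota_*L_d(\ov\eta)$. This proves (ii).

At a point of $Q\setminus X_{\mu_n}$ we have $\sum_{k\ne0}\cA_k\cA_{-k}=\cO_Q$, so there is a unit of non-zero weight. It follows that a negligible sheaf $\mathcal G$ satisfies
\begin{equation}\label{eq:period}
\mathcal G\otimes T^{n/p}\cong\mathcal G\quad\text{for some prime } p\mid n .
\end{equation}
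Thus $\theta\mathcal Z=0$. Since $L_{d+1}(\ov\eta)=\theta L_d(\ov\eta)$, statement (iii) follows from (ii).
\end{proof}

\section{An integral Lefschetz fixed point formula for singular arithmetic schemes}

\subsection{The statements}

Let $f:X\to Y$ and the metrics be as in Section~\ref{sec:BM}, and let $\ov\eta$ be a hermitian sheaf on $X$.

\begin{thm}\label{main}
The equality
\[
\theta^d f_*(\ov\eta)={f_{\mu_n}}_*\big(L_d(\ov\eta)\big)-\delta^d\int_{X_g/Y}\Td_g(Tf)\ch_g(\eta)R_g(N_{X/X_g})
\]
holds in $\Gh(Y,\mu_n)\otimes_R\Lambda$ for $d\ge\adim X$, and in $\Gh(Y,\mu_n)$ for $d>\adim X$.
\end{thm}

To compare with \cite{T}, let $i:X\to Z$ be an equivariant closed immersion into a regular arithmetic scheme. Write $N_Z=N_{Z/Z_{\mu_n}}$. On $X_g$ there is an exact sequence
\[
\ov{\mathcal F}:\quad0\to\ov N\to\ov N_Z\to\ov F\to0,
\]
in which we give $N_Z$ and $F$ any invariant metrics. The sheaf $\Tor_k^{\cO_Z}(i_*\eta,\cO_{Z_{\mu_n}})$ restricts to $\wedge^kF^\vee\otimes\eta$ on $X_g$. This makes it a hermitian sheaf $\ov{\Tor}_k$ on $X_{\mu_n}$.

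\begin{thm}\label{envelope}
Let $d\ge\adim Z$. The class $L_d(\ov\cO_Z)\in\Kh(Z_{\mu_n},\mu_n)$ satisfies $\lambda_{-1}(\ov N_Z^\vee)L_d(\ov\cO_Z)=\theta^d$, and in $\Gh(X_{\mu_n},\mu_n)$ we have
\[
L_d(\ov\eta)=i_{\mu_n}^*L_d(\ov\cO_Z)\cdot\sum_k(-1)^k\ov{\Tor}_k
+\delta^d\,\ch_g(\ov\eta)\widetilde{\Td}_g(\ov{\mathcal F})\Td_g^{-1}(\ov F).
\]
\end{thm}

\begin{rem}
Insert this in Theorem~\ref{main}, localize at $\rho$ and divide by $\delta^d$. The result is \cite[Theorem 6.1]{T}. The formula there has one more integral, because the push-forward from $X_{\mu_n}$ is taken for the K\"ahler metric induced from $Z$. That integral is the anomaly term for this change of metric.
\end{rem}

If $X_{\mu_n}$ is empty, a fixed point formula with a multiplier $c\in R$ says that $cf_*(\ov\eta)=0$, however its local term is defined. So the next theorem shows that the multipliers in Theorem~\ref{main} cannot be improved.

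\begin{thm}\label{optimal}
Let $d\ge1$ and $c\in R$. Consider all morphisms $f$ as in Section~\ref{sec:BM} with $\adim X\le d$ and $X_{\mu_n}=\emptyset$.

(i). We have $cf_*(\ov\cO_X)=0$ in $\Gh(Y,\mu_n)\otimes_R\Lambda$ for all such $f$ if and only if $c(\zeta)\in\delta^d\Lambda$. It suffices to test this with $Y=\Spec\Z[1/2]$.

(ii). We have $cf_*(\ov\cO_X)=0$ in $\Gh(Y,\mu_n)$ for all such $f$ if and only if $c\in\theta^{d+1}R$.
\end{thm}

\subsection{Proof of the fixed point formula}

\begin{proof}[Proof of Theorem~\ref{main}]
A negligible sheaf $\mathcal G$ is $f$-acyclic and vanishes on the generic fibre. By \eqref{eq:period}, the weight components of $f_*\mathcal G$ are periodic with period $n/p$ for some $p$. So $f_*[\mathcal G]$ is divisible by $(1-T^n)/(1-T^{n/p})$, hence by $\Phi_n$. Theorem~\ref{concentration} now gives
\[
\theta^df_*(\ov\eta)=f_*\iota_*L_d(\ov\eta)
\]
in the asserted group, in both cases.

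We have $\ch_g(\lambda(t))\ch_g(H(\ov\eta,t))=\ch_g(\ov\eta)$. Multiplying by $\Theta(t)^d$ and putting $t=1$, we get $\ch_g(L_d(\ov\eta))=\delta^d\ch_g(\ov\eta)\Td_g(\ov N)$. It remains to apply Lemma~\ref{immersion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{envelope}]
Define $\lambda_Z(t)$ and $\lambda_F(t)$ from $\ov N_Z$ and $\ov F$ in the same way as $\lambda(t)$. We have $H(\ov\cO_Z,t)=\lambda_Z(t)^{-1}$. By Theorem~\ref{concentration}, the series $\Theta(t)^d\lambda_Z(t)^{-1}$ is a polynomial with value $L_d(\ov\cO_Z)$ at $1$. This proves the first assertion.

The filtration of $\cO_Z$ induces that of $\cO_X$. So $\bigoplus\gr_j\eta$ is a finitely generated graded module over $\Sym N_Z^\vee$. Let $\mathcal T_{k,j}$ be the part of degree $j$ of the $k$-th homology of its Koszul complex. It vanishes for $j\gg0$. On $X_g$ it is $(\wedge^kF^\vee)_j\otimes\eta$, which gives it a metric. Put $\mathcal T(t)=\sum(-1)^k\ov{\mathcal T}_{k,j}t^j$. Splitting the Koszul complex into short exact sequences, we obtain
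\[
\lambda_Z(t)H(\ov\eta,t)=\mathcal T(t)+\ch_g(\ov\eta)\gamma(t).
\]
Here $\gamma(t)$ is the series of Bott--Chern classes which compares the complex $\wedge^\bullet\ov N_Z^\vee\otimes\bigoplus\widehat S_j$ with its homology $\wedge^\bullet\ov F^\vee$.

The series $\gamma(t)$ depends functorially on $\ov{\mathcal F}$. By \eqref{eq:beta} it vanishes when $\ov{\mathcal F}$ splits orthogonally. Let $\phi_t$ be the multiplicative characteristic class with $\phi_t(\ov N)=\ch_g(\lambda(t))^{-1}$. Then
\[
\ddc\gamma(t)=\ch_g(\lambda_Z(t)\lambda_F(t))\big(\phi_t(\ov N\oplus\ov F)-\phi_t(\ov N_Z)\big).
\]
The uniqueness of secondary classes \cite[Theorem 3.4]{KR} gives $\gamma(t)=\ch_g(\lambda_Z(t)\lambda_F(t))\widetilde\phi_t(\ov{\mathcal F})$. Therefore
\[
H(\ov\eta,t)=\lambda_Z(t)^{-1}\mathcal T(t)+\ch_g(\ov\eta)\ch_g(\lambda_F(t))\widetilde\phi_t(\ov{\mathcal F}).
\]
Multiply this by $\Theta(t)^d$. On each component of $X_g$, a secondary class depends linearly on the characteristic class, and only on its terms of degree at most $\dim X_g+1\le d-\operatorname{rk}N_Z$. By Lemma~\ref{poles} with $y_\nu=0$, these terms of $\Theta(t)^d\phi_t$ are polynomials in $t$. Their values at $1$ are the terms of $\delta^d\Td_g$. Putting $t=1$, we get the desired formula with $\mathcal T(1)$ in place of $\sum(-1)^k\ov{\Tor}_k$.

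To compare these two classes, let $\mathcal U_{k,j}$ be the part of degree $j$ of
\[
\Tor_k\Big(\bigoplus_{j\in\Z}I_j\eta\,z^{-j},\ \cO_{Z_{\mu_n}}[z]\Big),
\]
taken over the algebra $\bigoplus_{j\in\Z}I_jz^{-j}$ of $Z$. Let the $x_l$ be as in Lemma~\ref{graded} for $Z$. The elements $z^{-\deg x_l}x_l$ form a regular sequence, as one checks modulo $z$ and after inverting $z$. So their Koszul complex computes $\mathcal U_{k,j}$ locally. We see that $\mathcal U_{k,0}=\Tor_k$, that $\mathcal U_{k,j}=0$ for $j\gg0$, and that there are long exact sequences
\[
\cdots\to\mathcal U_{k,j+1}\xrightarrow{\,z\,}\mathcal U_{k,j}\to\mathcal T_{k,j}\to\mathcal U_{k-1,j+1}\to\cdots .
\]
Over $\C$, choose the $x_l$ so that some of them vanish on $X$ and the others lift a basis of $N^\vee$. Then $\mathcal U_{k,j}$ restricts on $X_g$ to the subbundle $(\wedge^kF^\vee)_{\ge j}\otimes\eta$ of $\Tor_k$. With the induced metrics, the long exact sequences break up on $X_g$ into orthogonally split short ones. Summing over $j\ge0$ gives $\mathcal T(1)=\sum(-1)^k\ov{\Tor}_k$.
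\end{proof}

\subsection{Optimality of the denominators}

\begin{proof}[Proof of Theorem~\ref{optimal}]
Both conditions are sufficient by Theorem~\ref{main}. For necessity, fix a prime $p\mid n$ and put $\xi=\zeta^{n/p}$. The elements $1-\xi$ for different $p$ are coprime in $\Lambda$, so divisibility by $\delta^d$ can be checked one prime at a time.

(i). On $\PP^{d-1}_\Z$ take coordinates $x_0,\dots,x_{d-1}$, put $x_d=2x_0$, and consider the forms
\[
h_1=x_1x_0^{p-1},\qquad h_i=x_ix_0^{p-1}-x_{i-1}^p\quad(2\le i\le d).
\]
They have no common zero with $x_0=0$. On the chart $x_0=1$ they generate the ideal $(x_1,\dots,x_{d-1},2)$. So their zero scheme is $\Spec\mathbb F_2$. This remains true if we transform them by a matrix in $\mathrm{SL}_d(\Z)$. Since $\mathrm{SL}_d(\Z)$ is Zariski dense in $\mathrm{SL}_d$, Bertini's theorem lets us assume that the divisors $h_i=0$ are smooth and transversal over $\C$.

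Let $X\subset\PP^{2d-1}_\Z$ be given by the equations $y_i^p=h_i(x)$ for $1\le i\le d$, where the $x_i$ have weight $0$ and the $y_i$ have weight $n/p$. It is finite and flat over $\PP^{d-1}_\Z$, its generic fibre is smooth, and $\adim X=d$. We have $X_{\mu_n}=\Spec\mathbb F_2$. At this point $X$ is regular, with parameters $y_i/x_0$. Lemma~\ref{graded} gives
\[
(1-T^{n/p})^dL_d(\ov\cO_X)=\theta^d[\mathbb F_2].
\]

Define an $R$-linear map $\deg:\Gh(\Spec\Z,\mu_n)\to\C$ as follows. It is the identity on forms, and it sends a hermitian lattice $\ov E$ to $-\sum_k\zeta^k\log\det\mathrm{Gram}(\ov E_k)$. Then $\deg[\mathbb F_2]=\log4$, and Theorem~\ref{main} yields
\[
\deg f_*(\ov\cO_X)=(1-\xi)^{-d}\log4 .
\]
Now restrict to $\Z[1/2]$, where the fixed point scheme is empty. Gram determinants are then defined up to powers of $4$, so $\deg$ is well defined with values in $\C/\Lambda\log4$. If $c$ annihilates $f_*(\ov\cO_X)$ there, then $c(\zeta)\in(1-\xi)^d\Lambda$.

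(ii). Put $\Psi=(T^n-1)/\Phi_n$. It is the least common multiple of the polynomials $T^{n/p}-1$, so it divides $\theta$. By M\"obius inversion,
\[
\Psi(\zeta)=\prod_{1<m\mid n}(\zeta^{n/m}-1)^{-\mu(m)} .
\]
The factors with $m$ square-free and not prime are units, so $\Psi(\zeta)\Lambda=\delta\Lambda$. Since $\Psi R\cong\Lambda$, we get
\[
\theta R=\Psi R=\bigcap_{p\mid n}(1-T^{n/p})R .
\]
In particular, multiplication by $\theta$ identifies $\Lambda$ with a direct summand of the abelian group $R$.

Let $h$ be the generic form of degree $p$ in $d+1$ variables, and let $k$ be the field generated over $\Q$ by its coefficients. Let $Y=\Spec D$ be the complement of the hypersurface $\{h=0\}$ in $\PP^d_k$. An embedding in $\R$ makes $D$ an arithmetic ring. Let $X=\{h=1\}\subset\mathbb A_k^{d+1}$, with all coordinates of weight $n/p$. Then $f:X\to Y$ is finite \'etale, $X_{\mu_n}=\emptyset$ and $\adim X=d$.

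The hypersurface is the generic fibre of the universal hypersurface, whose total space is a vector bundle over $\PP^d_\Q$. By localization and homotopy invariance, its $G_0$ is generated by the powers of $\ell=[\cO(1)]$. Hence
\[
G_0(Y)=\Z[\ell]/\big((\ell-1)^{d+1},\ell^p-1\big),\qquad
f_*[\cO_X]=\sum_{i=0}^{p-1}(T^{n/p}\ell)^i\in G_0(Y)\otimes R .
\]
Suppose that $c$ annihilates this class for every $p$. Taking ranks, we find $c\in(1-T^{n/p})R$ for every $p$. So $c=\theta c'$, and $c'(\zeta)$ annihilates $e(\ell)=\sum_{i<p}(\xi\ell)^i$ in $G_0(Y)\otimes\Lambda$.

In the polynomial ring $\Lambda[\ell]$ we have $\ell^p-1=(\xi\ell-1)e(\ell)$, and $e$ has a simple zero at $1$. So there is a polynomial $a$ such that $(\ell-1)^d$ divides $c'(\zeta)-a(\ell)(\xi\ell-1)$. Putting $\ell=\xi^{-1}$ gives $c'(\zeta)\in(1-\xi)^d\Lambda$. Thus $c'(\zeta)\in\delta^d\Lambda$, and $c\in\theta^{d+1}R$ because $\theta\Phi_n=0$.
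\end{proof}

\subsection{Automorphisms of finite order}

An automorphism of order $n$ gives a $\mu_n$-action only after $n$ is inverted. Since Theorem~\ref{main} allows arbitrary singularities in the special fibres, a change of model avoids this.

Suppose that $D$ contains a primitive $n$-th root of unity $\omega$. Let $f:X\to Y$ be a morphism of finite-dimensional projective $D$-schemes with smooth generic fibres, smooth over $\C$. Let the cyclic group $G=\langle\gamma\rangle$ of order $n$ act on $X$ over $Y$, and let $\ov\eta$ be a $G$-equivariant hermitian sheaf. With the quotient map $\pi:X\to X/G$, put
\[
\eta^\natural=\bigoplus_{k\in\Z/n}\ker\big(\gamma-\omega^k:\pi_*\eta\to\pi_*\eta\big),\qquad
X^\natural=\Spec_{X/G}\cO_X^\natural .
\]
The grading makes $X^\natural$ a $\mu_n$-equivariant arithmetic scheme, with a morphism $f^\natural:X^\natural\to Y$. It is finite over $X/G$ and agrees with $X$ over $D[1/n]$. So $\adim X^\natural=\adim X$, and $\eta^\natural$ is a hermitian sheaf on $X^\natural$.

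\begin{prop}
Theorem~\ref{main} applies to $f^\natural$ and $\ov\eta^\natural$ over the whole of $\Spec D$. The scheme $X^\natural_{\mu_n}$, which carries the local term, is contained as a set in the image of the fixed point scheme of $\gamma$.
\end{prop}

\begin{proof}
Only the second statement needs proof. Let $x\in X$ have inertia group $G'\ne G$. Let $X'$ be the invariant open set of points whose inertia group is contained in $G'$. The group $G/G'$ acts freely on $X'/G'$, so $X'/G'\to X'/G$ is an \'etale torsor. Put $k=|G'|$. The character $\gamma\mapsto\omega^k$ factors through $G/G'$. By Galois descent, near $\pi(x)$ there is a unit $b$ of $\pi_*\cO_X$ with $\gamma b=\omega^kb$. It is a unit of non-zero weight in $\cO_X^\natural$, so no point of $X^\natural$ over $\pi(x)$ is fixed.
\end{proof}

\begin{rem}
The part of weight $k$ of $R^0f^\natural_*\eta^\natural$ is the eigensheaf $\ker(\gamma-\omega^k)$ of $R^0f_*\eta$. The higher direct images vanish after $\eta$ is twisted by a large power of an ample sheaf from $X/G$. In that case we obtain a fixed point formula for these eigensheaves which includes the primes dividing $n$. We make no such claim for the eigensheaves of $R^if_*\eta$ with $i>0$, which may differ from the components of $R^if^\natural_*\eta^\natural$ at those primes.
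\end{rem}

\end{document}
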